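\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\out}{out}

\title{Optimal Universal Slope Sets for 1-Bend Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the 1-bend planar slope number of the planar graphs of maximum degree $\Delta$: for every $\Delta\geq 4$ it equals $\lceil (3\Delta-1)/4\rceil$. The best previous upper bound was $\Delta-1$. Moreover, every set of $\lceil (3\Delta-1)/4\rceil$ slopes is universal, that is, it can be used to draw all these graphs. When the embedding is prescribed, the exact number is $\lceil 3\Delta/4\rceil$. Equispaced slopes give angular resolution at least $4\pi/(3\Delta+2)$, which is asymptotically optimal among all 1-bend planar drawings. The proof describes the faces by Schwarz--Christoffel maps and selects the slopes at the vertices by an argument of Borsuk--Ulam type.
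\end{abstract}

\section{Introduction}

How many slopes are needed to draw a planar graph of maximum degree $\Delta$ without crossings, if each edge may bend once? The smallest number that suffices for all such graphs is their \emph{1-bend planar slope number}. A set of slopes is \emph{universal} if all these graphs have such a drawing with slopes taken from that set.

Keszegh, Pach and P\'alv\"olgyi~\cite{KPP} showed that the answer lies between $\frac34(\Delta-1)$ and $2\Delta$. Knauer and Walczak~\cite{KW} lowered the upper bound to about $\frac32\Delta$. Angelini, Bekos, Liotta and Montecchiani~\cite{ABLM17} proved that $\Delta-1$ equispaced slopes are universal for $\Delta\geq4$, and asked for the remaining gap to be reduced. The journal version of their paper~\cite{ABLM19} extends the result to arbitrary sets of $\Delta-1$ slopes. To our knowledge no better bound has been found since; see the recent account in~\cite{BKKP}. We close the gap.

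\begin{theorem}\label{th:main}
Let $\Delta\geq 4$ and $k=\lceil (3\Delta-1)/4\rceil$. For every set $S$ of $k$ slopes, every planar graph of maximum degree at most $\Delta$ has a planar drawing with at most one bend per edge in which all segments have slopes in $S$. Some planar graph of maximum degree $\Delta$ has no 1-bend planar drawing with fewer than $k$ slopes.
\end{theorem}

The value of $k$ is $\Delta-1$ for $\Delta\in\{4,5,6\}$ and is smaller for every $\Delta\geq7$. If the embedding, including the outer face, must be preserved, the same statement holds with $k=\lceil 3\Delta/4\rceil$ (Theorem~\ref{th:plane}). In one respect our result is weaker than that of~\cite{ABLM17,ABLM19}: their drawings are computed in linear time, whereas our proof is topological and gives no efficient algorithm.

The construction of Angelini et al.\ is incremental. Ours obtains all faces at once, in three steps. First, we prescribe the slopes at every vertex, but let the lines that should pass through the vertex be tangent to a circle around it. If each face is required to be a holomorphic image of a half-plane, this relaxed problem becomes a linear system with a unique solution. Second, turning the directions at one vertex by $\pi$ changes the sign of the radius of its circle, so for some choice of rotations all radii vanish. Third, we triple the edges and turn the copies one after another, so that one copy of each edge always has both slopes in $S$. The constant $\frac34$ enters only when we show that no face shrinks to a point.

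\paragraph{Related work.}
With two bends per edge, $\lceil\Delta/2\rceil$ slopes suffice for all planar graphs with $\Delta\geq3$ except the octahedron, and without bends $2^{O(\Delta)}$ slopes suffice~\cite{KPP}. For 1-bend drawings, Knauer and Walczak~\cite{KW} settled the outerplanar case and proved a lower bound of $\frac23(\Delta-1)$ for bipartite planar graphs. Bekos et al.~\cite{BGKK} showed that the four octilinear slopes suffice for $\Delta=5$ but not for $\Delta=6$. Drawings with few slopes and polynomial area are studied in~\cite{BKKP}.

Several of our ideas have predecessors. Linear systems whose solutions are automatically tilings, because no tile can be negatively oriented, appear in Tutte's work on triangle dissections~\cite{Tutte} and in Gon\c{c}alves' segment representations with three slopes~\cite{Goncalves}. Our combination of conformal maps with a topological existence argument was suggested by the uniformization theorem of Brandt~\cite{Brandt} and Harrington~\cite{Harrington} and by Schramm's packing theorems~\cite{Schramm}. Our lower bound is a small refinement of the one in~\cite{KPP}, with angles counted as in~\cite{KW}.

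\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation and collects tools. Section~\ref{sec:spoked} solves the relaxed problem and makes the radii vanish. Section~\ref{sec:plane} treats graphs with a prescribed embedding, and Section~\ref{sec:general} completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:concl} gives two consequences and some questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple unless they are called multigraphs. A \emph{plane} graph is a planar graph with a given embedding, including the choice of the outer face. If $v$ lies on a cycle $Z$ of a plane graph, $d_Z(v)$ denotes the number of edges at $v$ that lie on $Z$ or inside it. A \emph{slope} is an angle modulo $\pi$. A \emph{drawing on $S$} is a planar drawing in which each edge consists of at most two segments, with slopes in $S$. We identify the plane with $\CC$. We write $\HH$ for the open upper half-plane and $\overline\HH=\HH\cup\RR\cup\{\infty\}$.

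Given a set $S$ of $k$ slopes, fix an increasing homeomorphism $\Phi:\RR\to\RR$ with $\Phi(x+k)=\Phi(x)+\pi$ and $\Phi(\ZZ)=S+\pi\ZZ$. The \emph{weight} of the angle that runs counterclockwise from direction $\Phi(x)$ to direction $\Phi(y)$ is $y-x$. Weights are additive and invariant under a half-turn. A flat angle has weight $k$, and the full angle has weight $2k$.

\begin{lemma}[cf.~\cite{KPP,KW}]\label{le:triangle}
Every 3-cycle $Z$ of a drawing on a set of $k$ slopes satisfies $\sum_{v\in Z}d_Z(v)\leq 4k$. If equality holds, the interior angle of $Z$ at each vertex $v$ has weight $d_Z(v)-1$.
\end{lemma}
\begin{proof}
Regard the midpoint of a straight edge as its bend. Then $Z$ is a simple hexagon. It splits into four triangles, and the angles of each triangle have total weight $k$. The interior angle at $v$ has weight at least $d_Z(v)-1$, and the one at each bend has weight at least $1$.
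\end{proof}

We use the following classical facts; see~\cite{Duren} for the first two.
\begin{enumerate}[{F.}1]
\item (Hurwitz) Let holomorphic functions $g_j$ on a domain converge locally uniformly to a nonconstant $g$. Then each value $g(z)$ has a neighborhood that lies in the image of $g_j$ for all large $j$. If all $g_j$ are injective, so is $g$.
\item If $\zeta+b_1\zeta^{-1}+b_2\zeta^{-2}+\cdots$ is holomorphic and injective on $|\zeta|>1$, then $|b_j|\leq1$ for all $j$, and every omitted value has modulus at most $2$.
\item (Schnyder~\cite{Schnyder}) The inner edges of a plane triangulation can be oriented so that every inner vertex has outdegree three.
\end{enumerate}

We also need a variant of the Borsuk--Ulam theorem for products of spheres (cf.~\cite{Ramos}).

\begin{lemma}\label{le:borsuk}
Let $\tau=(\tau_1,\dots,\tau_n)$ be a continuous function of $y\in\RR^n$. Suppose that adding $\pi$ to $y_1$ negates all of $\tau$, and that for $j\geq2$ adding $\pi$ to $y_j$ negates $\tau_j$ and preserves the other coordinates. Then $\tau$ has a zero.
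\end{lemma}
\begin{proof}
The functions obeying these sign rules are the sections of a vector bundle of rank $n$ over the torus $\RR^n/\pi\ZZ^n$. The section $(\sin y_1,\ \cos y_1\sin y_2,\dots,\cos y_1\sin y_n)$ has exactly one zero on the torus, and this zero is transversal. So the bundle has Euler number $1$ modulo $2$, and every continuous section vanishes somewhere.
\end{proof}

\section{Spoked Plane Graphs}\label{sec:spoked}

A \emph{spoked graph} $M$ is a connected loopless plane multigraph with at least one edge, whose vertices may also carry \emph{stubs}, that is, short arcs with a free end. The \emph{spokes} at a vertex $v$ are the edge-ends and stubs at $v$. We number them counterclockwise, modulo their number $N_v$. Two consecutive spokes form a \emph{corner}. \emph{Directions} for $M$ are real numbers $\varphi(v,j)$ with
\[
0<\varphi(v,j+1)-\varphi(v,j)<\pi\qquad\text{and}\qquad \varphi(v,j+N_v)=\varphi(v,j)+2\pi .
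\]
The first difference is the \emph{angle} of the corner between spokes $j$ and $j+1$.

Walk around a face $f$, keeping it on the left. Each traversal of an edge contributes two \emph{sides}, one for each of its spokes, and each stub contributes one side. Consecutive sides meet at a \emph{joint}. A joint is either a corner, where the walk passes from a spoke $j+1$ to spoke $j$ of the same vertex, or a \emph{bend joint} in the middle of an edge. Each edge has two bend joints, one per traversal. We identify the $m_f$ joints of $f$, in order, with the points $1,\dots,m_f$ of the real axis, and the sides of $f$ with the closed arcs of $\RR\cup\{\infty\}$ between them. The outer face is denoted by $o$.

Given directions and a number $\omega\in\CC$, a \emph{realization} consists of a point $c_v\in\CC$ and a signed radius $\tau_v\in\RR$ for each vertex, and a function $F_f$ on $\overline\HH$ for each face, with the following properties.
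\begin{enumerate}[{R.}1]
\item Each $F_f$ is continuous on $\overline\HH$ and holomorphic in $\HH$, apart from a possible pole of $F_o$ at $\ii$, where $F_o(z)=\omega/(z-\ii)+O(z-\ii)$.
\item Each side belonging to spoke $j$ of $v$ is mapped into the line
\[
L(v,j)=\{w\in\CC:\ \operatorname{Im}\bigl(e^{-\ii\varphi(v,j)}(w-c_v)\bigr)=\tau_v\}.
\]
\end{enumerate}
A side is allowed to move back and forth along its line. The realization is \emph{centered} if $\omega\neq0$ and all $\tau_v$ are zero.

\begin{lemma}\label{le:cover}
In a realization with $\omega=0$, all $c_v$, $\tau_v$ and $F_f$ are zero. In a realization with $\omega\neq 0$, the nonconstant $F_f$ are injective on $\HH$, and their images $F_f(\HH)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
For a face $f$, let $\Pi_f$ be the closed polygon $F_f(1),\dots,F_f(m_f)$. For a vertex $v$, let $\Pi_v$ be the closed polygon through the points $L(v,j)\cap L(v,j+1)$, in order of increasing $j$. If $\tau_v=0$, this is a point. Otherwise it is a convex polygon circumscribed about a circle of radius $|\tau_v|$, and it runs counterclockwise for either sign of $\tau_v$. Every side of these polygons belongs to a spoke.

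Fix a line $L$ and consider the oriented sides of all spokes whose line is $L$. We claim that their endpoints cancel. This is clear at a joint both of whose spokes have line $L$. If just one of them has line $L$, then the two lines are distinct and the joint is mapped to their only common point. The same two spokes also meet in the opposite order, at this same point: in $\Pi_v$ if the joint is a corner at $v$, and at the other bend joint of the edge otherwise. This proves the claim.

The sum of all the polygons is therefore a sum of cycles each of which lies in a line. So it has winding number zero around every point $w$ on none of the lines. By R.2, the curve $F_f(\RR\cup\{\infty\})$ winds around $w$ as often as $\Pi_f$ does. The argument principle now gives
\[
\sum_f \#\{z\in\HH: F_f(z)=w\}+\sum_v \operatorname{wind}(\Pi_v,w)=
\begin{cases}1&\text{if }\omega\neq0,\\ 0&\text{if }\omega=0.\end{cases}
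\]
All terms on the left are nonnegative, and nonconstant holomorphic maps are open. This proves the second statement. For $\omega=0$ it shows that all $F_f$ are constant and all $\tau_v$ vanish. A corner at $v$ is then mapped to $c_v$. Since $M$ is connected and $F_o(\ii)=0$, everything is zero.
\end{proof}

To construct realizations we use Schwarz--Christoffel integrals. Suppose that joint $l$ of $f$ leads from a spoke with direction $\varphi$ to one with direction $\varphi'$. Choose $\theta_l\in[0,\pi]$ with $\theta_l\equiv\varphi-\varphi'\pmod\pi$, so that the values at the two bend joints of each edge sum to $\pi$. At a corner, $\theta_l$ is its angle. The only freedom is at an edge with parallel spokes, where either bend joint may receive $0$ and the other one receives $\pi$. Put
\[
\mu_f=\frac1\pi\sum_{l=1}^{m_f}\theta_l,\qquad
W_f(z)=e^{\ii\varphi_\infty}\prod_{l=1}^{m_f}(z-l)^{\theta_l/\pi-1},
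\]
where $\varphi_\infty$ is the direction of the side containing $\infty$ and the powers are principal. The number $\mu_f$ is an integer, and $\mu_f\leq m_f-1$ because $f$ has a corner. Along a side with direction $\varphi$, the function $W_f$ is a real multiple of $e^{\ii\varphi}$. It extends holomorphically to $\infty$, with a zero of order $m_f-\mu_f$.

\begin{lemma}\label{le:linear}
For any directions and any $\omega$ there is exactly one realization, and its radii depend continuously on the directions and on $\omega$. Its functions satisfy
\begin{equation}\label{eq:SC}
F_f'(z)=\Bigl(P_f(z)+\frac{Q_f(z)}{(z^2+1)^2}\Bigr)W_f(z),
\end{equation}
where $P_f$ and $Q_f$ are real polynomials, $\deg P_f\leq m_f-\mu_f-2$, $\deg Q_o\leq3$, and $Q_f=0$ for $f\neq o$.
\end{lemma}
\begin{proof}
Uniqueness follows by applying Lemma~\ref{le:cover} to the difference of two realizations.

The requirement $Q_oW_o/(z^2+1)^2=-\omega/(z-\ii)^2+O(1)$ at $\ii$ prescribes $Q_o(\ii)$ and $Q_o'(\ii)$, and so determines $Q_o$. Let $E_o$ be the primitive of $Q_oW_o/(z^2+1)^2$ with constant term zero at $\ii$, and let $E_f=0$ for $f\neq o$. We seek
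\[
F_f(z)=a_f+\int_{\ii}^{z}P_fW_f+E_f(z),\qquad a_f\in\CC,\quad a_o=0 .
\]
By the degree bounds, $F_f'=O(z^{-2})$ at $\infty$. Hence $F_f$ is holomorphic across the interior of every side, including the one through $\infty$, and maps it into a line of the correct slope. This line is the one required by R.2 as soon as the point $l+\frac12$ of the side is mapped into the required line. That is one real linear equation per side.

The unknowns are the $c_v$, $\tau_v$, $a_f$ and the coefficients of the $P_f$. Let $M$ have $n$ vertices, $n_1$ edges and $n_2$ faces. Then $\sum_f\mu_f=2n+n_1$, so by Euler's formula the number of real unknowns is
\[
3n+2(n_2-1)+\sum_f(m_f-\mu_f-1)=\sum_f m_f+(n-n_1+n_2-2)=\sum_f m_f .
\]
Thus the system is square.

Every solution is a realization. Only continuity at the joints has to be checked. If $\theta_l>0$, then $F_f'$ is integrable at $l$. If $\theta_l=0$, then the other bend joint of the same edge has value $\pi$. The function is continuous there, so the two parallel lines of the edge coincide. Now $F_f'$ has at most a simple pole at $l$, with residue parallel to these lines. A nonzero residue $\rho$ would put the two lines at distance $\pi|\rho|$. So there is no pole.

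By Lemma~\ref{le:cover}, the homogeneous system, which is the one with $\omega=0$, has only the zero solution. Hence the matrix is invertible and a realization exists. For continuity, take a convergent sequence of directions and values of $\omega$. Every subsequence has a further subsequence along which all $\theta_l$ converge and all $\mu_f$ are constant. The limits of the $\theta_l$ are a valid choice for the limit directions. The coefficients of the system involve only integrals along paths that avoid the joints, so they converge to those of an invertible limit system. The solutions therefore converge to the unique realization for the limit data.
\end{proof}

\myparagraph{Sectors.}
Let $F$ be a nonconstant function of the form~\eqref{eq:SC} that is continuous at a boundary point $x$. Then $F(z)-F(x)\sim a(z-x)^\lambda$ for some $a\neq0$ and $\lambda>0$; at $x=\infty$ we use the coordinate $-1/z$. To first order, a small half-disk at $x$ is thus mapped to a \emph{sector} with apex $F(x)$ and angle $\lambda\pi$. The sector runs counterclockwise from the image of the boundary after $x$ to the image of the boundary before $x$. Its angle is congruent to $\theta_l$ modulo $\pi$ if $x$ is the joint $l$, and is a multiple of $\pi$ otherwise. Every ray in its interior has an initial piece, apex excluded, in the image of the half-disk. Consequently:
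\begin{enumerate}
\item[$(\ast)$] For functions that are injective on $\HH$ and have disjoint images, sectors with a common apex do not overlap, their angles sum to at most $2\pi$, and the apex lies in none of the images of $\HH$.
\end{enumerate}

We can now prove the result of this section.

\begin{theorem}\label{th:spoked}
Let $M$ be a spoked graph with a vertex $r$ whose directions are fixed. Suppose that the directions at each $v\neq r$ depend continuously on a parameter $t_v\in\RR$, and that for some constant $k>0$ adding $k$ to $t_v$ adds $\pi$ to all of them.
\begin{enumerate}[(i)]
\item For some parameters $t_v\in[0,k]$ and some $\omega$ with $|\omega|=1$, the realization is centered.
\item If no function of a centered realization is constant, then $M$ without its stubs has a 1-bend planar drawing that preserves the embedding and avoids all sets $F_f(\HH)$. In this drawing $v$ is placed at $c_v$, and each edge runs along the lines of its two spokes.
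\end{enumerate}
\end{theorem}
\begin{proof}
(i) Replacing $\omega$ by $-\omega$ negates the whole realization. Adding $k$ to $t_v$ and negating $\tau_v$ leaves all lines unchanged. So, by uniqueness, adding $k$ to $t_v$ negates $\tau_v$ and preserves the other radii. Apply Lemma~\ref{le:borsuk} to the radii, with $\omega=e^{\ii y_r}$ and $t_v=ky_v/\pi$, where $r$ is the first index.

(ii) By Lemma~\ref{le:cover} we may use $(\ast)$. Each corner at $v$ has a sector with apex $c_v$ that is at least as large as the angle of the corner. These angles sum to $2\pi$. Hence the sectors have exactly these angles, and no other boundary point of any face is mapped to $c_v$. In particular, the points $c_v$ are distinct.

Consider an edge $e=(u,v)$. If its two lines are parallel, they coincide, and we draw $e$ as the segment $c_uc_v$. Otherwise both bend joints are mapped to the intersection point $b$ of the lines, and we draw $e$ as the path $c_u\,b\,c_v$. In either case each of the two traversals of $e$ is a boundary arc whose image contains the drawn edge.

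We claim that at every interior point $w$ of the drawn edge these two arcs provide sectors of total angle $2\pi$. If $w\neq b$, each arc provides a sector of angle at least $\pi$. At $b$, the two bend joints together provide at least $\pi$. If another point of the arcs is mapped to $b$, it provides a further $\pi$. If not, each of the four sides stays on the ray from $b$ through $c_u$ or through $c_v$. The two sectors at $b$ are then bounded by these two rays and do not overlap, so they are complementary. This proves the claim. By $(\ast)$, the point $w$ lies on no other edge. So the drawing is planar, and it avoids the sets $F_f(\HH)$.

A side of a spoke at $v$ meets $c_v$ only at corners, so it stays on one ray from $c_v$. For an edge-end this is the ray along which the edge is drawn. Thus the sectors of two consecutive corners share the ray of the spoke between them, and they follow one another counterclockwise. The cyclic orders are therefore those of $M$. Finally, $F_o(\HH)$ is connected, contains $\infty$, avoids the drawing and enters the sectors of the corners of $o$. So $o$ is the outer face.
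\end{proof}

\section{Plane Graphs}\label{sec:plane}

Let $S$ be a set of $k\geq3$ slopes. Let $G$ be a connected plane graph with at least one edge and maximum degree at most $2k-1$, and let $r$ be a vertex of its outer face. A \emph{slot assignment} places $2k-1$ \emph{slots} in cyclic order around each vertex, and puts the incident edges into distinct slots in the order given by the embedding. The other slots are \emph{empty}. Two consecutive slots form a \emph{gap}, which lies in a face of $G$. For a cycle $Z$, let $\out(Z)$ be the number of gaps at vertices of $Z$ that lie outside $Z$. The assignment is \emph{admissible} if
\[
\out(Z)\geq 2k\ \text{ for every cycle $Z$ through $r$},\qquad
\out(Z)\geq 2k+1\ \text{ for every other cycle $Z$}.
\]
We first turn an admissible assignment into a drawing, and then show how to find one. A vertex has one slot fewer than it has rays with slopes in $S$. The spare ray lets us turn the vertex one spoke at a time.

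\myparagraph{Turning the vertices.}
Fix an admissible assignment. Obtain a spoked graph $M$ by replacing each edge with three parallel copies and each empty slot with three stubs. Every vertex has $N=3(2k-1)$ spokes, and slot $s$ consists of the spokes $3s$, $3s+1$ and $3s+2$. The corners that correspond to gaps are the \emph{main corners}, and the faces that correspond to faces of $G$ are the \emph{main faces}. The other faces are digons between two copies of an edge.

Let $\chi(x)=\lfloor x\rfloor+\min\{1,N(x-\lfloor x\rfloor)\}$. This function is continuous and nondecreasing, it satisfies $\chi(x+1)=\chi(x)+1$, and it is an integer unless $x\in(0,\frac1N)+\ZZ$. For $0\leq\delta<1$ put $\chi_\delta(x)=(1-\delta)\chi(x)+\delta x$ and
\[
\varphi(v,j)=\Phi\bigl(\lfloor j/3\rfloor+\chi_\delta(t_v+j/N)\bigr).
\]
Then $\varphi(v,j+N)=\varphi(v,j)+2\pi$, and adding $k$ to $t_v$ adds $\pi$ to all directions at $v$. Number the slots at $r$ so that the corner between spokes $-1$ and $0$ lies in the outer face, and fix $t_r=1/N$. The following properties hold for all values of the other parameters.
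\begin{enumerate}[{D.}1]
\item Every corner has weight between $0$ and $2$, and so its angle is less than $\pi$. For $\delta>0$ the weight is positive.
\item Every main corner has weight at least $1$. One main corner at $r$ in the outer face has weight greater than $1$.
\item For $\delta=0$, at most one spoke at each vertex has a slope outside $S$.
\end{enumerate}

For each $\delta>0$, Theorem~\ref{th:spoked}(i) gives parameters $t^\delta_v$, a number $\omega^\delta$ of modulus $1$, and a centered realization $c_v^\delta,F_f^\delta$. Its main faces have the two properties below. We state them separately because we shall also need them for $\delta=0$.
\begin{enumerate}[{M.}1]
\item The function $F_o$ is nonconstant. The nonconstant functions of main faces are injective on $\HH$ and have disjoint images.
\item Every main corner at $v$ is mapped to $c_v$. If the function of its face is nonconstant, then the corner has a sector whose weight is at least the weight of the corner.
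\end{enumerate}

\begin{lemma}\label{le:collapse}
If D.2, M.1 and M.2 hold, then no main face has a constant function, and the points $c_v$ are distinct.
\end{lemma}
\begin{proof}
Call a face of $G$ constant if its function is, and suppose that constant faces exist. Let $K$ be a connected component of the union of their boundaries in $G$. By M.2, all vertices of $K$ have the same position $w$. Every constant face incident to a vertex of $K$ is a bounded face of $K$. Hence every gap at a vertex of $K$ that lies in the outer face of $K$ provides a sector with apex $w$.

Each edge of $K$ borders a bounded face of $K$. So the outer boundary of $K$ is a connected graph whose blocks are cycles $Z_1,\dots,Z_s$ with disjoint interiors. If a vertex lies on $a$ of these cycles, then $\sum_j\out(Z_j)$ counts $a$ times each of its gaps in the outer face of $K$, and $a-1$ times each of its other gaps. The numbers $a-1$ sum to $s-1$. The number of gaps under consideration is therefore
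\[
\sum_{j=1}^s\out(Z_j)-(s-1)(2k-1)\ \geq\ 2k+s-1 .
\]
It can equal $2k$ only if $s=1$ and $Z_1$ passes through $r$. By D.2, the sectors at $w$ have total weight greater than $2k$ in every case. This contradicts $(\ast)$.

The main corners at each vertex now provide sectors of total weight at least $2k-1>k$. By $(\ast)$, no two vertices have the same position.
\end{proof}

For $\delta>0$, the function of a digon between $u$ and $v$ takes the distinct values $c^\delta_u$ and $c^\delta_v$, so it is nonconstant as well. Theorem~\ref{th:spoked}(ii) thus gives a drawing $\Gamma^\delta$ of the tripled graph. To obtain slopes that lie exactly in $S$, we let $\delta$ tend to zero.

\begin{lemma}\label{le:limit}
If $G$ has an admissible slot assignment, then it has a drawing on $S$ that preserves the embedding.
\end{lemma}
\begin{proof}
In the coordinate $\zeta=(z+\ii)/(z-\ii)$, which maps $\HH$ to $|\zeta|>1$, we have
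\[
F_o^\delta=\frac{\omega^\delta}{2\ii}\bigl(\zeta-1+O(\zeta^{-1})\bigr).
\]
By F.2, these functions are uniformly bounded on compact subsets of $\HH\setminus\{\ii\}$, and the drawings $\Gamma^\delta$ and the images of all inner faces lie in the disk $|w|\leq\frac32$. Cauchy's estimate and~\eqref{eq:SC} then bound the polynomials $P_f^\delta$ uniformly on a fixed small disk, so their coefficients are bounded. Regard the midpoint of a straight edge as its bend. Choose a sequence $\delta\to0$ along which all parameters $t_v^\delta$, the number $\omega^\delta$, all vertices and bends, and all exponents, polynomials and constants of integration converge. We mark the limits by the superscript $0$.

The functions $F_f^\delta$ converge locally uniformly in $\HH\setminus\{\ii\}$ to functions $F_f^0$ of the form~\eqref{eq:SC}. The convergence is also uniform near each main corner, since by D.2 its angle is bounded away from zero. So the limit satisfies M.2. It satisfies M.1 by F.1 and because $|\omega^0|=1$. By Lemma~\ref{le:collapse}, the points $c_v^0$ are distinct and $F_f^0$ is nonconstant for every main face $f$. By F.1 again, no limit of points of the drawings $\Gamma^\delta$ lies in $F_f^0(\HH)$ for such a face.

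By D.3, each edge $e=(u,v)$ of $G$ has a copy both of whose spokes have limit slopes in $S$. Let $e^\delta$ be the path that represents this copy in $\Gamma^\delta$. Its limit $e^0$ is a path $c_u^0\,b^0\,c_v^0$, each of whose two segments has length zero or a slope in $S$. We show that these paths form a planar drawing.

\emph{Each $e^0$ is a simple arc.} Otherwise one of its ends, say $c_u^0$, lies in the interior of the segment from $b^0$ to the other end. The sectors of the main corners at $u$ have total weight greater than $k$, so they meet both sides of this segment. Choose two short arcs that start at main corners of $u$ and run into $\HH$, and whose limit images leave $c_u^0$ to opposite sides of the segment. Together these images form a curve that crosses $b^0c_v^0$. By uniform convergence, the corresponding curve for small $\delta$ meets $b^\delta c_v^\delta$. But that curve meets $\Gamma^\delta$ only in $c_u^\delta$, which does not lie on $b^\delta c_v^\delta$.

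\emph{Distinct edges meet only at common ends.} Let $f$ and $g$ be the main faces on the two sides of $e=(u,v)$. For each of them, join the two main corners next to $e$, one at $u$ and one at $v$, by a simple arc in $\HH\setminus\{\ii\}$ that meets the real axis orthogonally. If $f=g$, choose the two arcs disjoint. For $\delta>0$, their images form a simple closed curve $\gamma^\delta$ that meets $\Gamma^\delta$ only in $c_u^\delta$ and $c_v^\delta$. At both points it separates the slot of $e$ from all other slots. As $G$ is connected, $\gamma^\delta$ separates $e^\delta$ from $h^\delta$ for every other edge $h$ of $G$.

Suppose that $w\in e^0\cap h^0$ and $w\notin\{c_u^0,c_v^0\}$. Since $w$ is a limit of points of the drawings, it lies in neither $F_f^0(\HH)$ nor $F_g^0(\HH)$. So it does not lie on the uniform limit of the curves $\gamma^\delta$. Some disk around $w$ then avoids $\gamma^\delta$ for all small $\delta$, and yet meets both $e^\delta$ and $h^\delta$. This is a contradiction. By symmetry, every point of $e^0\cap h^0$ is an end of both edges.

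The limit is thus a drawing on $S$. It is a planar limit of drawings with the given embedding, so it has this embedding too: the cyclic orders can be read off on small circles around the vertices, and $F_o^0(\HH)$ identifies the outer face.
\end{proof}

\myparagraph{Placing the empty slots.}
Admissibility asks for many empty slots outside each cycle. We place them with the help of Schnyder's orientation. Let $q=\lceil(2k-1)/3\rceil$.

\begin{lemma}\label{le:slots}
There is a slot assignment in which every cycle $Z$ has three vertices $v$ with at most $\max\{d_Z(v)-1,\ q\}$ gaps inside $Z$.
\end{lemma}
\begin{proof}
Add vertices and edges to extend $G$ to a plane triangulation whose outer triangle is new and surrounds $G$. Orient it as in F.3, and let $v$ be a vertex of $G$. If an outgoing edge of $v$ is not in $G$, put all empty slots of $v$ between the two consecutive edges of $G$ that enclose it. Otherwise the three outgoing edges divide the cyclic order at $v$ into three parts. In this case insert the empty slots one at a time, always into a part that has fewer than $q$ gaps. This is possible because $3q\geq 2k-1$.

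Let $Z$ be a cycle of $G$ of length $\ell$ that encloses $p$ vertices of the triangulation. By Euler's formula, $3p+\ell-3$ edges of the triangulation lie strictly inside $Z$, and $3p$ of them leave the enclosed vertices. So at least three vertices of $Z$ have no outgoing edge strictly inside $Z$. Let $v$ be one of them. In the first case above, no empty slot of $v$ is inside $Z$. In the second case, the gaps of $v$ inside $Z$ all lie in one part, and this part has no empty slot or at most $q$ gaps.
\end{proof}

Suppose that all degrees are at most $\Delta$. For a cycle $Z$, let $X$ consist of three vertices given by Lemma~\ref{le:slots}. Every vertex of $Z$ has more gaps than edges outside $Z$. Using this for the vertices not in $X$, we obtain
\begin{equation}\label{eq:out}
\out(Z)\ \geq\ 3(2k-\Delta)+\sum_{v\in X}\min\{\Delta-d_Z(v),\ \Delta-1-q\}+\sum_{v\in Z\setminus X}\bigl(1+\deg(v)-d_Z(v)\bigr).
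\end{equation}
If $Z$ avoids $r$, then $r$ lies outside $Z$. Since $G$ is connected, some vertex $v$ of $Z$ then has $d_Z(v)<\deg(v)$.

\begin{theorem}\label{th:plane}
Let $\Delta\geq4$ and let $S$ be any set of $k=\lceil3\Delta/4\rceil$ slopes. Every plane graph of maximum degree at most $\Delta$ has a drawing on $S$ that preserves the embedding. No smaller number of slopes suffices.
\end{theorem}
\begin{proof}
Components can be drawn separately and scaled into the appropriate faces, so let $G$ be connected, with at least one edge. We have $k\geq3$ and $\Delta\leq 2k-1\leq3\Delta-6$, and hence $\Delta-1-q\geq1$. Also $3(2k-\Delta)\geq 2k$. So~\eqref{eq:out} gives $\out(Z)\geq2k$ for every cycle. If $Z$ avoids $r$, a vertex with $d_Z(v)<\deg(v)$ adds at least $1$. The assignment is admissible, and Lemma~\ref{le:limit} applies.

For the lower bound, apply Lemma~\ref{le:triangle} to a plane graph whose outer face is a triangle with three vertices of degree $\Delta$.
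\end{proof}

\section{General Planar Graphs}\label{sec:general}

Unless $\Delta\equiv3\pmod4$, we have $\lceil(3\Delta-1)/4\rceil=\lceil3\Delta/4\rceil$, and the upper bound of Theorem~\ref{th:main} follows from Theorem~\ref{th:plane}. In the remaining case we save one slope by choosing the outer face.

\begin{lemma}\label{le:three}
Let $\Delta\geq7$ and $4k=3\Delta-1$, and let $S$ be a set of $k$ slopes. Let $G$ be a connected plane graph of maximum degree at most $\Delta$ whose outer face has a vertex $r$ of degree less than $\Delta$. Then $G$ has a drawing on $S$ that preserves the embedding.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, a single vertex being trivial. Here $3(2k-\Delta)=2k-1$ and $q=(\Delta-1)/2$, so $\Delta-1-q\geq2$. Call a 3-cycle \emph{tight} if its vertices have degree $\Delta$ and exactly one edge incident to them lies outside it.

Suppose first that there is no tight 3-cycle. If a cycle $Z$ passes through $r$, then $r$ contributes at least $1$ to the sums in~\eqref{eq:out}. If $Z$ avoids $r$, we need a contribution of $2$. A vertex with $d_Z(v)<\deg(v)$ gives one unit. If $Z$ has length at least four, the term $1$ in the last sum gives another. If $Z$ has length three, then $\sum_{v\in Z}(\Delta-d_Z(v))\geq2$, because $Z$ is not tight. So the assignment of Lemma~\ref{le:slots} is admissible, and Lemma~\ref{le:limit} applies.

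Now let $Z$ be tight, and let $(a,p)$ be its outside edge, with $a\in Z$. Let $B$ consist of $Z$ and everything inside it. Obtain $G'$ from $G$ by deleting all vertices of $B$ other than $a$. The vertex $a$ has degree $\Delta-1$ in $B$ and is a leaf of $G'$, and $r$ belongs to $G'$. By induction, both graphs have drawings on $S$ that preserve their embeddings.

In the drawing of $B$, equality holds in Lemma~\ref{le:triangle}. The interior angles of the hexagon $Z$ at its three vertices have weights $\Delta-2$, $\Delta-1$ and $\Delta-1$, all at least $k$. So the convex hull of the drawing is the triangle spanned by the three bends of $Z$. The two segments of $Z$ at $a$ either form a side of this triangle or cut off an empty triangular pocket along that side. Hence every ray from $a$ in the interior of the outer angle meets the drawing only in $a$. This angle has weight $2k-\Delta+2\geq5$.

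Let $\sigma$ be the segment of $(p,a)$ incident to $p$ in the drawing of $G'$. Among the rays just described, choose one whose slope is in $S$ and differs from that of $\sigma$. Choose a point $b$ so far along it that the line through $b$ parallel to $\sigma$ misses the drawing of $B$. Translate the drawing of $B$, together with the segment $ab$, so that $b$ becomes an interior point of $\sigma$. Shrink it towards $b$ until it lies in a disk that meets the drawing of $G'$ only in $\sigma$. Finally, replace the old leaf and its edge by the path $p\,b\,a$. This is the required drawing of $G$.
\end{proof}

Every component of a planar graph has a vertex of degree at most $5$ and can be embedded with this vertex on the outer face. So Lemma~\ref{le:three} completes the upper bound.

For the lower bound, take a wheel with center $c$ and $\Delta-1$ rim vertices. Surround it by a cycle of length $(\Delta-1)(\Delta-3)$, and join each rim vertex to its own group of $\Delta-3$ consecutive vertices of this cycle. The resulting planar graph is triconnected, so its faces are the same in all embeddings. Every face at $c$ is a triangle with degrees $\Delta-1$, $\Delta$ and $\Delta$. Join the centers of two copies by an edge. This gives a planar graph of maximum degree $\Delta$. In any planar drawing of it, one copy lies in the outer face of the other. The latter copy then has its center on its outer face, so it is bounded by a 3-cycle $Z$ with $\sum_{v\in Z}d_Z(v)=3\Delta-1$. By Lemma~\ref{le:triangle}, a 1-bend planar drawing needs at least $(3\Delta-1)/4$ slopes. This completes the proof of Theorem~\ref{th:main}.

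\section{Conclusions and Open Problems}\label{sec:concl}

For every $\Delta\geq4$, the 1-bend planar slope number is $\lceil(3\Delta-1)/4\rceil$, and it makes no difference whether the slopes are chosen freely or prescribed. We note two consequences.

First, equispaced slopes make all angles at vertices and bends at least $4\pi/(3\Delta+2)$, compared with $\pi/(\Delta-1)$ in~\cite{ABLM17}. No 1-bend planar drawing of our lower-bound graph, with any number of slopes, has all these angles larger than $4\pi/(3\Delta-1)$. Indeed, the edges divide the interior angles of the hexagon $Z$ into $3\Delta-1$ angles with sum $4\pi$.

Second, for $\Delta\geq6$, any $k=\lceil2\Delta/3\rceil$ slopes suffice for bipartite plane graphs. This is within one of the lower bound in~\cite{KW}. In the proof of Lemma~\ref{le:slots}, use a quadrangulation whose inner vertices have outdegree two~\cite{FMP}, and take $q=k$. A cycle of length $\ell$ has $\ell/2-2$ outgoing edges strictly inside it, so $X$ can be given four vertices. The first term of~\eqref{eq:out} becomes $4(2k-\Delta)\geq2k$, and $\Delta-1-q\geq1$. The proof of Theorem~\ref{th:plane} then goes through.

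Some questions remain. (i) Can drawings with the optimal number of slopes be found in polynomial time? A combinatorial proof of Lemma~\ref{le:limit} would be a natural first step. (ii) What area do such drawings require? Our proof gives no bound. (iii) Can the method improve the exponential upper bound of~\cite{KPP} for straight-line drawings?

\begin{thebibliography}{99}

\bibitem{ABLM17}
P.~Angelini, M.~A. Bekos, G.~Liotta, and F.~Montecchiani.
A universal slope set for 1-bend planar drawings.
In \emph{Proc. SoCG 2017}, LIPIcs 77, 9:1--9:16, 2017. arXiv:1703.04283.

\bibitem{ABLM19}
P.~Angelini, M.~A. Bekos, G.~Liotta, and F.~Montecchiani.
Universal slope sets for 1-bend planar drawings.
\emph{Algorithmica}, 81(6):2527--2556, 2019.

\bibitem{BGKK}
M.~A. Bekos, M.~Gronemann, M.~Kaufmann, and R.~Krug.
Planar octilinear drawings with one bend per edge.
\emph{J. Graph Algorithms Appl.}, 19(2):657--680, 2015.

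\bibitem{BKKP}
M.~A. Bekos, E.~Katsanou, P.~Kindermann, and M.~E. Pavlidi.
How many slopes does polynomial area cost?
arXiv:2605.31098, 2026.

\bibitem{Brandt}
M.~Brandt.
Ein Abbildungssatz f\"ur endlich-vielfach zusammenh\"angende Gebiete.
\emph{Bull. Soc. Sci. Lett. \L\'od\'z}, 30, 1980.

\bibitem{Duren}
P.~L. Duren.
\emph{Univalent Functions}. Springer, 1983.

\bibitem{FMP}
H.~de~Fraysseix, P.~Ossona de~Mendez, and J.~Pach.
A left-first search algorithm for planar graphs.
\emph{Discrete Comput. Geom.}, 13:459--468, 1995.

\bibitem{Goncalves}
D.~Gon\c{c}alves.
3-colorable planar graphs have an intersection segment representation using 3 slopes.
In \emph{Proc. WG 2019}. Springer, 2019.

\bibitem{Harrington}
A.~N. Harrington.
Conformal mappings onto domains with arbitrarily specified boundary shapes.
\emph{J. Analyse Math.}, 41:39--53, 1982.

\bibitem{KPP}
B.~Keszegh, J.~Pach, and D.~P\'alv\"olgyi.
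Drawing planar graphs of bounded degree with few slopes.
\emph{SIAM J. Discrete Math.}, 27(2):1171--1183, 2013.

\bibitem{KW}
K.~Knauer and B.~Walczak.
Graph drawings with one bend and few slopes.
In \emph{Proc. LATIN 2016}. Springer, 2016. arXiv:1506.04423.

\bibitem{Ramos}
E.~A. Ramos.
Equipartition of mass distributions by hyperplanes.
\emph{Discrete Comput. Geom.}, 15:147--167, 1996.

\bibitem{Schnyder}
W.~Schnyder.
Embedding planar graphs on the grid.
In \emph{Proc. SODA 1990}, 138--148, 1990.

\bibitem{Schramm}
O.~Schramm.
\emph{Combinatorically Prescribed Packings and Applications to Conformal and Quasiconformal Maps}.
PhD thesis, Princeton University, 1990. arXiv:0709.0710.

\bibitem{Tutte}
W.~T. Tutte.
The dissection of equilateral triangles into equilateral triangles.
\emph{Proc. Cambridge Philos. Soc.}, 44:463--482, 1948.

\end{thebibliography}
\end{document}
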